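\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sgin}{\operatorname{in}}
\newcommand{\sgout}{\operatorname{out}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Phg}{\Phi_{\mathrm{glob}}}
\newcommand{\Phl}{\Phi_{\mathrm{loc}}}

\begin{document}

\title{A short construction of normally hyperbolic invariant manifolds near a strong double resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaloshin and Zhang proved that the slow mechanical system at a strong double resonance has $C^1$ normally hyperbolic invariant manifolds, filled by periodic orbits that shadow homoclinics. In the case of a simple loop the manifold crosses the critical energy level. We give a short self-contained proof, valid for $C^4$ Hamiltonians with no non-resonance condition.

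The proof uses projective coordinates near the saddle, one contraction, and the continuity of an invariant splitting. No normal form is needed.
\end{abstract}

\section{Introduction}

Let $H_0(p)+\varepsilon H_1(\theta,p,t)$ be a nearly integrable system of two and a half degrees of freedom with $H_0$ strictly convex. An orbit diffusing along a net of resonances has to pass through strong double resonances. Near such a point, averaging and rescaling reduce the system to a small perturbation of a {\it slow mechanical system}
\[
H^s(\theta,I)=K(I)-U(\theta),\qquad (\theta,I)\in\T^2\times\R^2 .
\]
A non-degenerate minimum of $U$ is a saddle of $H^s$. Kaloshin and Zhang \cite{KZ} showed that the periodic orbits near generic homoclinics to this saddle fill normally hyperbolic invariant manifolds (NHIMs). For a homoclinic and its time reversal, three families of periodic orbits join across the critical level into a single $C^1$ surface. Our purpose is to give a simpler proof of these results, Theorems 1.1 and 1.2 of \cite{KZ}.

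\subsection{Earlier constructions}

The periodic orbits go back to Turaev and Shilnikov \cite{TS}, whose method rests on the boundary value problem of \cite{Sh}. See also Bolotin--Rabinowitz \cite{BR}, Turaev \cite{Tu}, and the account by Bolotin and Treschev \cite{BT}, where the problem is treated as an anti-integrable limit.

The proof in \cite{KZ}, taken up again in \cite[Section 10]{KZ2}, passes through a finitely smooth normal form, fine estimates for the boundary value problem, a construction of rectangles, isolating blocks, and the monotonicity of the energy in the passage time. Marco \cite{Ma} works with the same surface under the name of singular annulus. Cheng and Zhou \cite{CZ} treat any number of degrees of freedom, using graph transforms and a Birkhoff normal form under a non-resonance condition. There are also general center manifold theorems for homoclinic loops \cite{ST} and for partially hyperbolic sets \cite{BC}. They offer another route to the surface, but have substantial proofs of their own. We use none of these results.

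\subsection{Outline of the proof}

Let $(s_1,s_2)$ and $(u_1,u_2)$ be stable and unstable coordinates at the saddle, the index $1$ marking the weak directions. The proof rests on two observations.

\begin{itemize}
\item In the variables $x=s_1$, $y=H/s_1$, $\xi=s_2/s_1$, $\eta=u_2/u_1$, after a change of time, the motion of $(x,y)$ is {\it exactly linear}. The passage time at a given energy is then explicit, and every periodic orbit is the fixed point of one contraction for $(\xi,\eta)$.
\item The homoclinics carry an invariant splitting, which extends continuously to the nearby invariant set. The families of periodic orbits are tangent to its center bundle. So their tangent planes {\it automatically} match at the critical level, and no derivative has to be estimated as the energy tends to zero.
\end{itemize}

Several ingredients are classical. The integral equations are of Shilnikov's type, and the decoupling of successive passages at zero energy is the idea behind the anti-integrable limit. Polar coordinates in $s$ and $u$ are used for growth estimates in \cite{CZ}, and the extension of a splitting is a standard graph transform \cite{HPS}. The contribution here is the choice of variables above and the way these ingredients are combined. Apart from calculus, we quote only the stable manifold theorem and Levinson's theorem on linear equations, which is stated in Section \ref{sec:splitting}.

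\subsection{Formulation of the main results}

Let $H$ be a $C^4$ Hamiltonian on a four-dimensional symplectic manifold, for instance $H=H^s$. Denote the symplectic form by $\omega$, the vector field by $X$ and the flow by $\varphi_t$.

\begin{enumerate}
\item[H1.] $O$ is a fixed point with $H(O)=0$ and eigenvalues $-\lambda_2<-\lambda_1<0<\lambda_1<\lambda_2$.
\end{enumerate}
As in \cite{KZ}, we take local coordinates $z=(s,u)$ centered at $O$ in which
\[
H=\lambda_1s_1u_1+\lambda_2s_2u_2+O(|z|^3),\qquad \dot s=-\partial_uH,\quad \dot u=\partial_sH .
\]
Let $\gamma^i$ be finitely many distinct orbits homoclinic to $O$, and let $\Gamma=\{O\}\cup\bigcup_i\gamma^i$.

\begin{enumerate}
\item[H2.] Each $\gamma^i$ leaves $O$ tangent to the $u_1$-axis and returns tangent to the $s_1$-axis.
\item[H3.] The stable and unstable manifolds $W^s$, $W^u$ of $O$ are transversal in $\{H=0\}$ along each $\gamma^i$.
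\end{enumerate}

Let $\sgout(i)$ be the sign of $u_1$ when $\gamma^i$ leaves $O$, and $\sgin(i)$ the sign of $s_1$ when it returns. A cyclic word $\sigma=(\sigma_1,\dots,\sigma_n)$ is {\it admissible} for an energy $E\ne0$ if
\[
\sgin(\sigma_{j-1})\,\sgout(\sigma_j)=\operatorname{sign}E\qquad\text{for all } j \bmod n .
\]
Two cases occur at a double resonance.
\begin{itemize}
\item {\it Simple loop.} There are two homoclinics $\gamma^+,\gamma^-$, with $\sgin(\pm)=\sgout(\pm)=\pm1$. The words $(+)$ and $(-)$ are admissible for $E>0$, and $(+,-)$ is admissible for $E<0$. We write $\gamma^+_E$, $\gamma^-_E$ and $\gamma^c_E$ for the corresponding orbits below.
\item {\it Non-simple loop.} There are two homoclinics $\gamma^1,\gamma^2$, and all signs are $+1$. Every word is admissible for $E>0$.
\end{itemize}

Fix a small ball around $O$ and, inside it, sections $\Sigma^s_\pm=\{s_1=\pm d\}$ and $\Sigma^u_\pm=\{u_1=\pm d\}$ with $d$ small. The local map $\Phl$ follows orbits within the ball from $\Sigma^s_\pm$ to their first intersection with $\Sigma^u_+\cup\Sigma^u_-$. The global map $\Phg^i$ follows orbits close to $\gamma^i$ from $\Sigma^u_{\sgout(i)}$ to $\Sigma^s_{\sgin(i)}$.

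\begin{thm}\label{periodic}
Assume H1--H3. There is $E_0>0$ such that for every $0<|E|\le E_0$ and every word $\sigma$ admissible for $E$, the level $\{H=E\}$ contains a periodic orbit $\gamma^\sigma_E$ given by a fixed point of
\begin{equation}\label{composition}
(\Phg^{\sigma_n}\circ\Phl)\circ\dots\circ(\Phg^{\sigma_1}\circ\Phl).
\end{equation}
The orbit and its period are $C^1$ in $E$. As $E\to0$, the orbit converges to the concatenation of $\gamma^{\sigma_1},\dots,\gamma^{\sigma_n}$, uniformly in $\sigma$.
\end{thm}

Fix any $0<\mu<(\lambda_2-\lambda_1)/2$. We call a compact invariant $C^1$ surface $\sM$ a NHIM if there is a continuous invariant splitting $N^s\oplus N^c\oplus N^u$ over $\sM$, with $N^c=T\sM$ and $\dim N^s=\dim N^u=1$, such that for some $C$ and all $t\ge0$
\begin{equation}\label{rates}
\begin{gathered}
\|D\varphi_t|N^s\|\le Ce^{-(\lambda_2-\mu)t},\qquad
\|D\varphi_{-t}|N^u\|\le Ce^{-(\lambda_2-\mu)t},\\
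\|D\varphi_{\pm t}|N^c\|\le Ce^{(\lambda_1+\mu)t}.
\end{gathered}
\end{equation}

\begin{thm}\label{nhim}
Assume H1--H3, and let $E_0>0$ be small enough.
\begin{enumerate}
\item In the simple loop case,
\[
\sM^{E_0}=\Gamma\ \cup\bigcup_{0<E\le E_0}(\gamma^+_E\cup\gamma^-_E)\ \cup\bigcup_{-E_0\le E<0}\gamma^c_E
\]
is a $C^1$ NHIM with boundary $\gamma^+_{E_0}\cup\gamma^-_{E_0}\cup\gamma^c_{-E_0}$. It is tangent at $O$ to the $(s_1,u_1)$-plane.
\item In the non-simple case, for every word $\sigma$ and every $0<e<E_0$, the cylinder $\sM^{e,E_0}_\sigma=\bigcup_{e\le E\le E_0}\gamma^\sigma_E$ is a $C^1$ NHIM.
\end{enumerate}
\end{thm}

\begin{rmk}
In the notation of \cite{KZ}, H1 follows from A1--A2, H2 and the signs are A3 or A3$\,'$, and H3 is A4a. Condition A4b is not needed, and neither is reversibility. The required smoothness does not depend on $\lambda_2/\lambda_1$.
\end{rmk}

\begin{rmk}
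The weakly invariant three-dimensional manifolds of the nearly integrable system are derived from Theorem \ref{nhim} by averaging and persistence \cite[Sections 6.2--6.3]{KZ}. That step uses only the conclusion of the theorem, with the rates (\ref{rates}), and we do not repeat it.
\end{rmk}

\section{Projective coordinates near the hyperbolic fixed point}

The local invariant manifolds are $C^3$ graphs $u=\mathsf U(s)$ and $s=\mathsf S(u)$, tangent to the coordinate planes. We replace $(s,u)$ by $(s-\mathsf S(u),u-\mathsf U(s))$. This change is tangent to the identity, and it need not be symplectic. Now $W^s_{\rm loc}=\{u=0\}$ and $W^u_{\rm loc}=\{s=0\}$. The field $X$ is $C^2$, and $H$ is $C^3$ and vanishes on both planes. Hadamard's lemma gives
\begin{equation}\label{hadamard}
\dot s=-A(z)s,\qquad \dot u=B(z)u,\qquad H=\langle Q(z)s,u\rangle,
\end{equation}
where $A,B,Q$ are $C^1$ matrices, all equal to $\diag(\lambda_1,\lambda_2)$ at $O$.

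Set
\[
\rho=\lambda_1/\lambda_2<1,\qquad \kappa=\lambda_2/\lambda_1-1>0,\qquad D=[-\rho,\rho]^2 .
\]
Points of $D$ are written $w=(\xi,\eta)$. On $D$ and its powers we use the maximum norm. All we need to know about the flow near $O$ is the following.

\begin{prop}\label{coordinates}
For some $\delta_0>0$ there are $C^1$ functions $k>0$, $a>0$, $f$, $g$ of $(x,y,w)\in[-\delta_0,\delta_0]^2\times D$, with $f=g=0$ at $x=y=0$, such that the map
\[
\beta(x,y,w)=(s,u),\qquad s=x\,(1,\xi),\quad u=y\,k(x,y,w)\,(1,\eta)
\]
satisfies $H\circ\beta=xy$ and sends solutions of
\begin{equation}\label{system}
\frac{dx}{d\tau}=-x,\qquad \frac{dy}{d\tau}=y,\qquad
\frac{d\xi}{d\tau}=-\kappa\xi+f,\qquad \frac{d\eta}{d\tau}=\kappa\eta+g
\end{equation}
to orbits of $X$, with $d\tau=a\,dt$.
\end{prop}

\begin{proof}
Substitute $s=s_1(1,\xi)$ and $u=u_1(1,\eta)$ in (\ref{hadamard}). With $a=A_{11}+A_{12}\xi$ and $b=B_{11}+B_{12}\eta$ we get
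\[
\dot s_1=-as_1,\quad \dot u_1=bu_1,\quad
\dot\xi=a\xi-A_{21}-A_{22}\xi,\quad
\dot\eta=B_{21}+B_{22}\eta-b\eta,
\]
and $H=s_1u_1h$, where $h=\langle Q(1,\xi),(1,\eta)\rangle$. All these expressions are $C^1$ functions of $(s_1,u_1,w)$. At $s_1=u_1=0$ and for $w\in D$,
\[
a=b=\lambda_1,\qquad \dot\xi=-\kappa\lambda_1\xi,\qquad \dot\eta=\kappa\lambda_1\eta,\qquad h=\lambda_1+\lambda_2\xi\eta>0 .
\]
Hence $x=s_1$, $y=u_1h$ and $w$ are $C^1$ coordinates near $\{s_1=u_1=0\}\times D$. Put $k=1/h$, $f=\dot\xi/a+\kappa\xi$ and $g=\dot\eta/a-\kappa\eta$. In the time $\tau$ we have $dx/d\tau=-x$. Since $xy=H$ is conserved, $dy/d\tau=y$ where $x\ne0$, and then everywhere by continuity.
\end{proof}

Fix constants with $0<k_-<k<k_+$. By H2 and the equations above, the incoming branch of $\gamma^i$ is a graph over a half of the $s_1$-axis, on which $s_2/s_1\to0$. The outgoing branch is a graph $u_2=c_i(u_1)$ over a half of the $u_1$-axis, and
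\begin{equation}\label{flat}
\frac{c_i(u_1)}{u_1}\to0,\qquad c_i'(u_1)=\frac{B_{21}+B_{22}\eta}{B_{11}+B_{12}\eta}\to0\qquad\text{as }u_1\to0 .
\end{equation}

\section{Properties of the global maps}

In this section we turn the trip along a homoclinic into boundary conditions for (\ref{system}). Given $0<\delta<\delta_0$, let $p_i$ be the point of the incoming branch of $\gamma^i$ with $|s_1|=\delta$. Define the {\it exit} and {\it entry points} of energy $E$ by
\[
\begin{aligned}
z^{\rm out}_i(E,w)&=\beta(E/y_*,\,y_*,\,w),&\quad y_*&=\sgout(i)\,\delta,\\
z^{\rm in}_i(E,\bar w)&=\beta(x_*,\,E/x_*,\,\bar w),&\quad x_*&=\sgin(i)\,\delta .
\end{aligned}
\]

\begin{prop}\label{global}
Let $\nu>0$. For every small $\delta$ there are $E_0>0$ and $C^1$ functions $F_i,G_i$ on $[-E_0,E_0]\times D\times D$, bounded by $\nu$ and $\nu$-Lipschitz in $(w,\bar w)$, with the following property. If
\begin{equation}\label{gluing}
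\bar\xi=F_i(E,w,\bar w),\qquad \eta=G_i(E,w,\bar w),
\end{equation}
then an orbit segment of bounded duration leads from $z^{\rm out}_i(E,w)$ to $z^{\rm in}_i(E,\bar w)$. It is $O(|E|)$-close to an arc of $\gamma^i$ ending at $p_i$.
\end{prop}

We call such a segment an {\it excursion} along $\gamma^i$.

\begin{proof}
We drop the index $i$. Let $J=y_*\cdot[k_-,k_+]$, and let $\alpha$ be the arc of the outgoing branch over $u_1\in J$. Let $\Delta$ be a small disc around $p$ in $\{s_1=x_*\}$. For small $\delta$ it is transversal to the flow, and $\partial_{u_1}H(p)=(Qs)_1\ne0$. So $(H,s_2,u_2)$ are coordinates on $\Delta$, in which $W^s_{\rm loc}=\{H=u_2=0\}$.

Following the flow along $\gamma$ defines a $C^1$ map $\Pi$ from a neighborhood of $\alpha$ to $\Delta$, with $\Pi(\alpha)=p$. Let $\Pi_s$ and $\Pi_u$ be its $s_2$- and $u_2$-components. At points of $\alpha$, the vectors $\partial/\partial u_2$ and $X$ span $TW^u$. By H3, the image of $\partial/\partial u_2$ under $D\Pi$ is tangent to $\{H=0\}$ but not to $W^s$. Therefore $\partial\Pi_u/\partial u_2\ne0$ on $\alpha$.

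By the implicit function theorem, the equation $\Pi_u(s,u_1,u_2)=\bar u_2$ has a unique solution $u_2=\hat G(s,u_1,\bar u_2)$ near $c(u_1)$, for $u_1\in J$ and small $s,\bar u_2$. Put $\hat F(s,u_1,\bar u_2)=\Pi_s(s,u_1,\hat G)$. Both functions are $C^1$, and
\[
\hat F(0,u_1,0)=s_2(p),\qquad \hat G(0,u_1,0)=c(u_1).
\]

Write $z^{\rm out}(E,w)=(s,u)$ and $z^{\rm in}(E,\bar w)=(\bar s,\bar u)$. Then $u_1\in J$, while $s$ and $\bar u$ are $O(|E|)$. So for small $E$ we may define
\[
F=\hat F(s,u_1,\bar u_2)/x_*,\qquad G=\hat G(s,u_1,\bar u_2)/u_1 .
\]
Equations (\ref{gluing}) say that $\bar s_2=\hat F$ and $u_2=\hat G$. Then $z^{\rm out}$ is $O(|E|)$-close to $\alpha$, and the points $\Pi(z^{\rm out})$ and $z^{\rm in}$ of $\Delta$ have the same coordinates $s_2,u_2$. Both have energy $E$, so they coincide.

It remains to check the bounds. At $E=0$, the function $F$ is the constant $s_2(p)/s_1(p)$, and $G=c(u_1)/u_1$ with $u_1=y_*k(0,y_*,w)$. Thus $G$ does not depend on $\bar w$, and
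\[
\partial_wG=\Big(c'(u_1)-\frac{c(u_1)}{u_1}\Big)\,\partial_w\log k .
\]
By H2 and (\ref{flat}), the $C^1$ norms of $F(0,\cdot)$ and $G(0,\cdot)$ tend to zero with $\delta$. Once $\delta$ is small, the bounds hold for small $|E|$ by continuity.
\end{proof}

\section{Shadowing periodic orbits and the proof of Theorem \ref{periodic}}\label{sec:periodic}

Let $\nu=\frac\rho2\min(1,\kappa)$. The functions $f,g$ are $C^1$ and vanish at $x=y=0$. So we can fix $\delta$ so small that they are bounded by $\nu$ and $\nu$-Lipschitz in $w$ for $|x|,|y|\le\delta$, and that Proposition \ref{global} applies. From now on only $E_0<\delta^2$ will be decreased, always independently of $\sigma$.

\begin{proof}[Proof of Theorem \ref{periodic}]
Put $T=\log(\delta^2/|E|)$, and for $0\le\tau\le T$ let
\[
x_j(\tau)=\sgin(\sigma_{j-1})\,\delta e^{-\tau},\qquad
y_j(\tau)=\sgout(\sigma_j)\,\delta e^{\tau-T}.
\]
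These solve the first two equations of (\ref{system}), and $x_jy_j=E$ by admissibility. Define an operator $\mathcal F$ on continuous maps $(w_1,\dots,w_n):[0,T]\to D^n$ by
\[
\begin{aligned}
\tilde\xi_j(\tau)&=e^{-\kappa\tau}F_{\sigma_{j-1}}\big(E,w_{j-1}(T),w_j(0)\big)+\int_0^\tau e^{-\kappa(\tau-r)}f\,dr,\\
\tilde\eta_j(\tau)&=e^{-\kappa(T-\tau)}G_{\sigma_j}\big(E,w_j(T),w_{j+1}(0)\big)-\int_\tau^Te^{-\kappa(r-\tau)}g\,dr,
\end{aligned}
\]
where $f$ and $g$ are evaluated at $(x_j,y_j,w_j)(r)$. For all $r\ge0$,
\[
\nu e^{-\kappa r}+\nu\,\frac{1-e^{-\kappa r}}{\kappa}\le\frac\rho2 .
\]
Hence, in the uniform norm, $\mathcal F$ takes values in the ball of radius $\rho/2$ and has Lipschitz constant at most $\rho/2<1$. It has a unique fixed point.

For this fixed point, each $(x_j,y_j,w_j)$ solves (\ref{system}). Its image under $\beta$ is an orbit segment of energy $E$, which we call the $j$-th {\it passage}. Moreover, (\ref{gluing}) holds with $i=\sigma_j$, $w=w_j(T)$ and $\bar w=w_{j+1}(0)$. So an excursion along $\gamma^{\sigma_j}$ joins the $j$-th passage to the next one. Together these segments form a periodic orbit $\gamma^\sigma_E$.

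If we rescale $[0,T]$ to $[0,1]$, the operator $\mathcal F$ is $C^1$ jointly in its argument and in $E\ne0$. By the implicit function theorem the fixed point is $C^1$ in $E$. So are the durations $\int_0^Td\tau/a$ of the passages and the durations of the excursions, and hence the period.

Finally, let $E\to0$ and fix a small $\ell>0$. A point of a passage with $|x|\ge\ell$ or $|y|\ge\ell$ is reached in bounded time, forward or backward, from an end of an excursion. By Proposition \ref{global}, it approaches the corresponding homoclinic. All other points of the passage lie within $O(\ell)$ of $O$. This proves the convergence, uniformly in $\sigma$. The branches of the homoclinics cross $\Sigma^s_\pm$ and $\Sigma^u_\pm$ transversally, so for small $E_0$ the orbit gives a fixed point of (\ref{composition}).
\end{proof}

\begin{rmk}\label{word}
Take the discs $\Delta$ around the points $p_i$ small, and then $E_0$ small. The orbit meets the disc around $p_i$ exactly at the ends of its excursions along $\gamma^i$. So the periodic sequence of letters can be read off the orbit. In particular $\gamma^+_E\ne\gamma^-_E$, and the period found above is minimal unless $\sigma$ is a power of a shorter word. In the latter case both words give the same orbit, because the fixed point of $\mathcal F$ is unique.
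\end{rmk}

\begin{rmk}
These are the same orbits as in \cite{KZ}. Indeed, by (\ref{hadamard}), near $O$ the inequality $|s_2|\le\rho|s_1|$ is preserved in forward time and $|u_2|\le\rho|u_1|$ in backward time. By H2, any periodic orbit of energy $E$ that shadows the word $\sigma$ closely enough satisfies both inequalities during its passages, which therefore lift to solutions of (\ref{system}). The lifts satisfy (\ref{gluing}) by the uniqueness of $\hat G$, so they form the fixed point of $\mathcal F$.
\end{rmk}

\section{Normally hyperbolic cylinders and the proof of Theorem \ref{nhim}}

\subsection{The invariant splitting}\label{sec:splitting}

We use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} in the following form. {\it Let $L$ be a matrix with distinct real eigenvalues, and let $R(t)$ be continuous with $\int_0^\infty\|R\|\,dt<\infty$. Then $\dot v=(L+R(t))v$ has a basis of solutions $e^{\lambda t}(e_\lambda+o(1))$, $t\to+\infty$, where $\lambda$ runs over the eigenvalues of $L$ and $e_\lambda$ are eigenvectors.}

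A homoclinic tends to $O$ exponentially, so this applies to its variational equation at both ends.

\begin{prop}\label{splitting}
There is a compact neighborhood $V$ of $\Gamma$ with the following property. Over the set $\Lambda$ of points whose orbits stay in $V$, there is a continuous invariant splitting $N^s\oplus N^c\oplus N^u$ of dimensions $1,2,1$ satisfying (\ref{rates}). The plane $N^c(O)$ is the $(s_1,u_1)$-plane.
\end{prop}

\begin{proof}
{\it Step 1. The splitting over $\Gamma$.} Along a homoclinic $\gamma=\gamma^i$, take solutions $v^s,v^u$ of the variational equation with
\[
\begin{aligned}
v^s&=e^{-\lambda_2t}(\partial_{s_2}+o(1))&&\text{as }t\to+\infty,\\
v^u&=e^{\lambda_2t}(\partial_{u_2}+o(1))&&\text{as }t\to-\infty .
\end{aligned}
\]
They decay at the respective ends, so they are tangent to $W^s$ and $W^u$. By H2 neither is parallel to $\dot\gamma$. By H3 they project to a basis of the plane $\ker dH/\R\dot\gamma$, on which $\omega$ induces an area form. Hence the constant $\omega(v^s,v^u)$ is not zero.

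Expand $v^u$ in Levinson's basis at $+\infty$. The coefficient of the solution with exponent $\lambda_2$ is nonzero, since otherwise $|v^s|\,|v^u|\to0$. So the line $\R v^u$ tends to the $u_2$-axis at both ends of $\gamma$. In the same way, $\R v^s$ tends to the $s_2$-axis at both ends.

These lines, together with the two axes at $O$, form continuous invariant line fields $N^s$ and $N^u$ over $\Gamma$. The form $\omega$ is non-degenerate on $N^s\oplus N^u$. Let $N^c$ be the $\omega$-orthogonal complement of this plane. It is continuous and invariant, and at $O$ it is the $(s_1,u_1)$-plane.

{\it Step 2. The rates over $\Gamma$.} Use a metric which is Euclidean near $O$. The growth rate $\frac d{dt}\log|D\varphi_tv|\big|_{t=0}$ is a continuous function of the unit vector $v$. At $O$ it equals $-\lambda_2$ on $N^s$, equals $\lambda_2$ on $N^u$, and lies in $[-\lambda_1,\lambda_1]$ on $N^c$. Every orbit in $\Gamma$ spends a bounded time outside any given neighborhood of $O$. Hence (\ref{rates}) holds over $\Gamma$ with $\mu/2$ in place of $\mu$.

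Fix $t_0$ so large that, over $\Gamma$, the inequalities (\ref{rates}) at $t=t_0$ hold strictly with $C=1$, that $\|D\varphi_{t_0}|N^s\oplus N^c\|\le\frac12\|D\varphi_{t_0}|N^u\|$, and that the symmetric inequality holds for $\varphi_{-t_0}$.

{\it Step 3. Extension to $\Lambda$.} Extend $N^s\oplus N^c$ and $N^u$ continuously to a neighborhood of $\Gamma$, and write $D\varphi_{t_0}=(P_{ij})_{i,j=1,2}$ in the corresponding blocks. On $\Gamma$ we have $P_{12}=0$, $P_{21}=0$ and $\|P_{11}\|\le\frac12\|P_{22}\|$. So for small $V$ the graph transform
\[
L\longmapsto(P_{11}L+P_{12})(P_{21}L+P_{22})^{-1}
\]
is a contraction of the unit ball of continuous fields of linear maps $L:N^u\to N^s\oplus N^c$ over $\Lambda$. Its fixed point vanishes on $\Gamma$, and tends to zero uniformly as $V$ shrinks.

The graph of the fixed point is a $\varphi_{t_0}$-invariant line field. For small $t$, its image under $D\varphi_t$ is again the graph of a fixed point, so it is invariant under the flow. This extends $N^u$ to $\Lambda$. Extend $N^s$ in the same way using $\varphi_{-t_0}$, and let $N^c$ again be the $\omega$-orthogonal complement of $N^s\oplus N^u$.

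For small $V$, the three bundles are uniformly close to the bundles at nearby points of $\Gamma$. So the strict inequalities at time $t_0$ persist, and iterating them gives (\ref{rates}).
\end{proof}

Decrease $E_0$ so that all the orbits $\gamma^\sigma_E$ lie in $V$, and hence in $\Lambda$.

\subsection{Cylinders away from the critical energy}

\begin{lem}\label{tangent}
Let $\sigma$ be admissible for the energies in $I=(0,E_0]$ or in $I=[-E_0,0)$. Then $\bigcup_{E\in I}\gamma^\sigma_E$ is an embedded $C^1$ cylinder, everywhere tangent to $N^c$.
\end{lem}

\begin{proof}
By Remark \ref{word} we may assume that the period $P(E)$ found in Section \ref{sec:periodic} is minimal. Let $z(E)\in\gamma^\sigma_E$ be a point depending $C^1$ on $E$. Since $dH(z'(E))=1$, $dH(X)=0$ and $X\ne0$, the map
\[
I\times\R/\mathbb Z\ni(E,\theta)\longmapsto\varphi_{\theta P(E)}(z(E))
\]
is an injective $C^1$ immersion. It is an embedding because $H$ recovers $E$. Differentiating $\varphi_{P(E)}(z(E))=z(E)$ gives
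\[
D\varphi_P\,z'=z'-P'X,\qquad D\varphi_P\,X=X .
\]
So $1$ is the only eigenvalue of $D\varphi_P$ on the tangent plane. By (\ref{rates}), the eigenvalues on $N^s$ and $N^u$ differ from $1$. The tangent plane is therefore $N^c$.
\end{proof}

Proposition \ref{splitting} and Lemma \ref{tangent} prove part 2 of Theorem \ref{nhim}.

\subsection{Crossing the critical energy}

We now prove part 1. The set $\sM=\sM^{E_0}\subset\Lambda$ is invariant, and it is compact by the convergence in Theorem \ref{periodic}. By Lemma \ref{tangent} and Remark \ref{word}, $\sM\setminus\Gamma$ consists of three disjoint $C^1$ cylinders tangent to $N^c$, with the stated boundary. The flow carries each point of $\Gamma$ arbitrarily close to $O$. So it suffices to prove the following.

\begin{lem}
Near $O$, the set $\sM$ is a $C^1$ graph over the $(s_1,u_1)$-plane, tangent to $N^c$.
\end{lem}

\begin{proof}
The orbits $\gamma^+_E$ and $\gamma^-_E$ have one passage each, with $(x,y)$ in the first and the third quadrant. The two passages of $\gamma^c_E$ lie in the other two quadrants. Thus for each $(x,y)\in[-\delta,\delta]^2$ with $0<|xy|\le E_0$ there is exactly one point
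\[
\Psi(x,y)=\beta(x,y,w(x,y))
\]
on these passages. By Section \ref{sec:periodic}, $\Psi$ is $C^1$ on this set.

Let $K$ be the cube $\{|s_i|,|u_i|\le\ell,\ i=1,2\}$ with $\ell$ small. It misses all excursions. So $\sM\cap K$ consists of $O$, pieces of the four local branches of $\gamma^\pm$, and points $\Psi(x,y)$. At all such points $|s_2|\le|s_1|$ and $|u_2|\le|u_1|$, so they lie in $K$ exactly when $|s_1|,|u_1|\le\ell$.

We claim that $\pi=(s_1,u_1)$ maps $\sM\cap K$ bijectively onto $[-\ell,\ell]^2$. The four branches and $O$ cover the two axes exactly once, and the points $\Psi(x,y)$ project off the axes. Fix $0<|x|\le\ell$ and consider the two curves
\[
y\longmapsto\Psi(x,y),\qquad 0<\pm y\le\ell/k_- .
\]
They lie within $O(\ell)$ of $O$, where $\pi$ is injective on $N^c$ by continuity. Their velocity lies in $N^c$, is nonzero because $H=xy$, and has no $s_1$-component because $s_1=x$. Hence $\partial u_1/\partial y\ne0$. Since $k_-<u_1/y<k_+$, the coordinate $u_1$ takes each nonzero value in $[-\ell,\ell]$ exactly once on these curves, and larger $|y|$ give $|u_1|>\ell$. This proves the claim.

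As $\sM\cap K$ is compact, it is the graph of a continuous map $\psi:[-\ell,\ell]^2\to\R^2$. Off the axes, $\psi$ is $C^1$ by Lemma \ref{tangent}, and $D\psi$ is the slope of $N^c$ at the corresponding point of the graph. This slope is continuous on the whole square.

A continuous map that is $C^1$ off the axes, and whose derivative extends continuously, is $C^1$. To see this, integrate the partial derivatives along horizontal and vertical segments not contained in the axes, and pass to the limit. So $\psi$ is $C^1$, and its graph is tangent to $N^c$ everywhere.
\end{proof}

Hence $\sM$ is a $C^1$ surface with $T\sM=N^c$. Proposition \ref{splitting} gives (\ref{rates}) and the tangent plane at $O$. This completes the proof of Theorem \ref{nhim}.

\end{document}
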